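\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\LCS}{\ensuremath{\mathrm{LCS}}}
\newcommand{\LRS}{\ensuremath{\mathrm{LRS}}}
\newcommand{\str}{\ensuremath{\mathrm{str}}}
\newcommand{\ext}{\ensuremath{\mathrm{ext}}}
\newcommand{\In}{\ensuremath{\mathrm{In}}}
\newcommand{\Out}{\ensuremath{\mathrm{Out}}}
\newcommand{\lo}{\ensuremath{\mathit{lo}}}
\newcommand{\hi}{\ensuremath{\mathit{hi}}}

\begin{document}
\title{Longest Common Substrings in Unrooted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A longest common substring of two strings can be found in linear time, and so can one of two
rooted trees whose paths are read towards the root. For labeled graphs the problem is
conjectured to require quadratic time.

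We study the case in between: unrooted trees, in which the label of every simple path counts
as a substring. For trees with $n$ edges in total we consider two problems.
\begin{itemize}
\item $\LCS(T_1,T_2)$: find a longest string that labels a path in $T_1$ and a path in $T_2$.
\item $\LRS(T)$: find a longest string that labels two different paths in $T$.
\end{itemize}
We give the first strongly subquadratic algorithms for both. They are deterministic and use
$O(n^{5/3}\log n)$ time and $O(n\log n)$ space. For \LCS\ the exponent $5/3$ is the right one
for combinatorial algorithms: any smaller exponent, even for an alphabet of eight letters,
would refute the combinatorial $k$-clique hypothesis. We also give a trade-off which, for any
$1\le t\le n$, solves \LCS\ with additive error below $t$ in $\tilde O(n^{5/3}/t^{2/3})$ time.
The algorithms build on the difference covers for trees of Bille, Gawrychowski, G{\o}rtz,
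Landau and Weimann.
\end{abstract}

\section{Introduction}
Finding a longest common substring of two strings, or a longest repeated substring of one, is
the oldest application of suffix trees~\cite{Weiner}. Both problems have been carried over to
labeled trees and graphs. If the trees are rooted and all paths are read towards the root, the
suffix tree of a tree~\cite{Kosaraju,Breslauer,Shibuya} still solves them in linear time for
integer alphabets. For directed graphs there are quadratic algorithms~\cite{SIBT,RTP}, and
these are essentially optimal under the Orthogonal Vectors hypothesis~\cite{EGMT,RTP}.

Unrooted trees lie between these two cases. Here a pattern can be located in linear
time~\cite{Akutsu}, and squares and palindromes can be counted in strongly subquadratic
time~\cite{KPRRW,GKRW}. The two classical problems above have remained open. Rizzo, Tomescu and
Policriti~\cite{RTP} charted the complexity of finding a longest repeat in undirected graphs,
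and for simple paths in trees they obtained a quadratic algorithm. To our knowledge, no
strongly subquadratic algorithm has been given for either problem, and no quadratic lower
bound. In this paper we show that quadratic time is not needed.

\paragraph{Tree Substring Problems.}
A \emph{labeled tree} is an unrooted tree in which every edge carries two letters, one for each
direction. The two letters may be equal, and so may the letters of edges that meet at a node.
A \emph{path} $u\leadsto v$ is the simple path directed from $u$ to $v$. Its \emph{label}
$\str(u\leadsto v)$ is the sequence of letters read along it. The path is an \emph{occurrence}
of its label, and a string with an occurrence is a \emph{substring} of the tree. We want to
compute the following.
\begin{itemize}
\item $\LCS(T_1,T_2)$: a longest string that is a substring of both $T_1$ and $T_2$.
\item $\LRS(T)$: a longest string with two different occurrences in $T$. Paths are directed, so
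$u\leadsto v$ and $v\leadsto u$ are different when $u\ne v$.
\end{itemize}
An answer is given by the endpoints of its two occurrences, and $n$ is the total number of edges
in the input. Rooting the trees does not reduce these problems to the rooted case. A path may
climb and then descend, and two occurrences of one string may turn at different places. A tree
can have $\Theta(n^2)$ distinct substrings, so we cannot afford to list them.

\paragraph{Our Results.}
The direct solution roots the input at each node in turn and merges the resulting trees into
one trie, which has quadratic size. We solve both \LCS\ and \LRS\ deterministically in
$O(n^{5/3}\log n)$ time and $O(n\log n)$ space (Theorem~\ref{thm:main}).

We then reduce $5$-clique detection to \LCS\ (Theorem~\ref{thm:lower}). The reduction shows that
no combinatorial algorithm solves \LCS\ in $O(n^{5/3-\varepsilon})$ time, unless the
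combinatorial $k$-clique hypothesis fails. It does not exclude an improvement by fast matrix
multiplication, and we do not claim a matching bound for \LRS.

Finally, we show that a common substring that falls short of the optimum by less than $t$ can be
found in $\tilde O(n^{5/3}/t^{2/3})$ time, where $\tilde O$ hides factors polylogarithmic in $n$
(Theorem~\ref{thm:approx}).

We take our sampling technique from the work of Bille, Gawrychowski, G{\o}rtz, Landau and
Weimann~\cite{BGGLW} on longest common extensions (LCE) in rooted trees. They extended
difference covers from strings~\cite{BK} to trees, and refined the answer to a query with a
sequence of ever denser covers. We apply this scheme to their \emph{tree-tree} LCE query, for
which they use a different method. We show that $k$ such queries with a common root, on tries of
sizes $N$ and $M$, cost about $\sqrt{kNM}$ in total, and that this cost drops polynomially when
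the cover gets sparser. The covers save a logarithmic factor in this bound, and they
are the source of the factor $t^{2/3}$ in the trade-off.

Several other ingredients are known. Splitting an unrooted tree at a centroid and turning the
two sides into tries is the approach of~\cite{KPRRW,GKRW}. Treating small parts by enumeration
and large parts one at a time is folklore for comparing a tree with a string, and resembles the
detection of short cycles in sparse graphs~\cite{AYZ}. Generating pairs in sorted order with a
heap to save space is a device used by Schroeppel and Shamir~\cite{SS}.

All bounds hold on a word RAM with $\Theta(\log n)$-bit words. Letters are accessed only by
comparisons.

\paragraph{Applications.}
Allowing two letters per edge lets one algorithm cover several models. If the labels are on the
nodes, as in~\cite{RTP}, we give the edge from $u$ to $v$ the pair of labels of $u$ and $v$ as its
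letter. Two paths with at least two nodes then have the same node labels exactly when they have
the same edge labels, and single nodes are handled by sorting. If the input is a \emph{polytree},
that is, a directed graph whose underlying graph is a tree, we give every forbidden direction a
letter that is used nowhere else. If the input represents DNA, the two letters of an edge can be
complementary bases, so that a path read backwards gives the reverse complement. Our exact
algorithms apply to all of these.

\section{Preliminaries}
We write $X^R$ for the reversal of a string $X$. The \emph{mirror} of a labeled tree is obtained
by exchanging the two letters on every edge. The reversal of $\str(u\leadsto v)$ is the label of
$v\leadsto u$ in the mirror. Every string we handle is represented by the endpoints of an
occurrence in an input tree or its mirror.

After linear preprocessing of a rooted tree, nearest common ancestors and ancestors at a given
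depth can be found in constant time~\cite{BF1,BF2}. Thus we can find the length of a path and its
$i$-th node, and hence take substrings and reversals, in constant time. Once a tree is rooted,
every path first goes up and then goes down, where either part may be empty. We call the node
between the two parts its \emph{turning point}.

Strings are always sorted first by length and then lexicographically. The next lemma is the
doubling technique of Karp, Miller and Rosenberg~\cite{KMR}; see~\cite{KPRRW,BGGLW} for its use
on trees.

\begin{lemma}\label{lem:compare}
After $O(n\log n)$ time and space preprocessing, the labels of any two paths in the input trees
or their mirrors can be compared in $O(1)$ time.
\end{lemma}
\begin{proof}
Root all trees arbitrarily, and call a path \emph{vertical} if it goes only up or only down. For
every $j$ there are $O(n)$ vertical paths of length $2^j$. We rank their labels, giving equal
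ranks to equal labels. For $j=0$ we sort the letters. A vertical path of length $2^{j+1}$ is
described by the ranks of its two halves, so each further value of $j$ takes one radix sort.

To compare two vertical paths of length $\ell$, where $2^j\le\ell<2^{j+1}$, we compare their
prefixes of length $2^j$ and, if these agree, their suffixes of length $2^j$. To compare two
arbitrary paths of equal length, we cut both at the offsets of both turning points. This gives at
most three pairs of vertical paths, which we compare from left to right.
\end{proof}

A \emph{trie} is a nonempty set of strings that is closed under taking prefixes. We view it as a
rooted tree in which the depth of a string is its length, and we store it as a sorted array. The
strings of a given length with a given prefix form an interval of the array, which binary search
finds in $O(\log n)$ time. We intersect such intervals by doubling search~\cite{BY}.

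\begin{lemma}\label{lem:intersect}
Given sorted arrays of $a$ and $b$ distinct strings, we can find a common element, or report that
there is none, in $O(1+\sqrt{ab})$ time.
\end{lemma}
\begin{proof}
Assume $1\le a\le b$. Search for the elements of the shorter array in order, each time doubling
the step from the position where the previous search ended. A search that advances by $d_i$
positions takes $O(1+\log(1+d_i))=O(1+\sqrt{d_i})$ time. Since $\sum_i d_i\le b$, we have
$\sum_i\sqrt{d_i}\le\sqrt{ab}$, and also $a\le\sqrt{ab}$.
\end{proof}

\section{Difference Covers for Unrooted Trees}
Bille et al.~\cite[Lemma~1]{BGGLW} mark few nodes of a rooted tree in such a way that two walks
towards the root soon stand on marked nodes at the same moment. We need their construction for
walks that may go in opposite directions. The argument is theirs, with signs added.

\begin{lemma}\label{lem:cover}
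Let $F$ and $D$ be rooted trees with $N$ and $M$ nodes, and let $x\ge1$ be an integer. We can
declare some integers \emph{marked for $F$} and some \emph{marked for $D$} so that:
\begin{enumerate}
\item[(i)] at most $N/x$ nodes of $F$ and at most $M/x$ nodes of $D$ have a marked depth;
\item[(ii)] given integers $a,b$ and signs $\sigma,\sigma'\in\{-1,1\}$, we can find in $O(1)$
time an integer $0\le d<x^2$ such that $a+\sigma d$ is marked for $F$ and $b+\sigma'd$ is marked
for $D$.
\end{enumerate}
The marking for each tree is described by one integer, which is computed from that tree alone in
time linear in its size plus $x$.
\end{lemma}
\begin{proof}
Group the nodes of $F$ by their depth $h$ modulo $x$, and let $r_1$ be the residue of a smallest
group. Group the nodes of $D$ by $\lfloor h/x\rfloor$ modulo $x$, and let $r_2$ be the residue of
a smallest group. An integer $h$ is marked for $F$ if $h\equiv r_1 \pmod x$, and for $D$ if
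$\lfloor h/x\rfloor\equiv r_2\pmod x$. There are $x$ groups in each tree, which gives (i).

For (ii) we take $d=d_1+xd_2$ with $0\le d_1,d_2<x$. First choose $d_1$ so that
$a+\sigma d_1\equiv r_1\pmod x$. Then $a+\sigma d$ is marked for $F$ whatever $d_2$ is. Since
\[
\lfloor (b+\sigma'd)/x\rfloor=\lfloor (b+\sigma'd_1)/x\rfloor+\sigma'd_2,
\]
we can now choose $d_2$ so that this number is congruent to $r_2$.
\end{proof}

The signs allow us to synchronize two arbitrary paths in unrooted trees.

\begin{lemma}\label{lem:trim}
For any integer $x\ge1$ we can mark $O(n/x)$ edges of $T_1$ and $T_2$ in $O(n+x)$ time so that the
following holds. For any paths $\pi_1$ in $T_1$ and $\pi_2$ in $T_2$ of equal length
$\ell\ge6x^2$, there are positions $i\le3x^2$ and $j>\ell-3x^2$ such that the $i$-th and $j$-th
edges of both paths are marked.
\end{lemma}
\begin{proof}
Root both trees and apply Lemma~\ref{lem:cover} with $F=T_1$ and $D=T_2$. The depth of an edge is
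the depth of its lower endpoint, and an edge is marked if its depth is. The two turning points
cut the positions $1,\ldots,3x^2$ into at most three intervals, so one interval contains at least
$x^2$ positions. Within it, the depth of the current edge changes in every step by a fixed sign
$\sigma$ along $\pi_1$ and by a fixed sign $\sigma'$ along $\pi_2$. Property (ii) gives $i$. The
same argument on the last $3x^2$ positions gives $j$.
\end{proof}

\section{Tree-Tree LCE with a Common Root}
Let $F$ and $D$ be tries with $N,M=O(n)$ nodes. A string $w$ is an \emph{extension} of $u\in F$ if
$uw\in F$ and $w\in D$. Let $\ext(u)$ be the largest length of an extension of $u$. This is the
length of the tree-tree LCE of $u$ and the root of $D$. One such query may require intersecting
two large sets~\cite{BGGLW}, but distinct queries cannot all be expensive.

\begin{theorem}\label{thm:ext}
Every trie with $N$ nodes can be preprocessed in $O(N\log N)$ time and $O(N)$ space so that the
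following holds. Given preprocessed tries $F$ and $D$ with $N$ and $M$ nodes, $k$ distinct nodes
$u$ of $F$, and an integer $t\ge1$, we can find for every $u$ an extension of length greater than
$\ext(u)-t$ in total time
\[
O\bigl(\sqrt{kNM/t}+k\log^2n\bigr).
\]
In particular, for $t=1$ we obtain longest extensions.
\end{theorem}

The preprocessing computes both residues of Lemma~\ref{lem:cover} for every power of two
$x\le\sqrt N$, so that the trie can later play either role. The basic operation is a \emph{test}
$(u,\ell)$, which decides whether $\ext(u)\ge\ell$. Put
\[
U(u,\ell)=\{w: |w|=\ell,\ uw\in F\},\qquad V(\ell)=\{w\in D:|w|=\ell\}.
\]
Tries are closed under prefixes, so $\ext(u)\ge\ell$ if and only if these sets intersect. Both
are given, in sorted order, by intervals of the stored arrays. By Lemma~\ref{lem:intersect} a test
takes
\[
O\bigl(\log n+\sqrt{|U(u,\ell)|\,|V(\ell)|}\bigr)
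\]
time, and if it succeeds it also returns an extension of length $\ell$. We call the square root
the \emph{weight} of the test. A test is \emph{$x$-aligned} if, in the cover with parameter $x$,
the number $|u|+\ell$ is marked for $F$ and $\ell$ is marked for $D$.

\begin{lemma}\label{lem:weight}
Any $m$ distinct $x$-aligned tests have total weight at most $\sqrt{mNM}/x$.
\end{lemma}
\begin{proof}
Let $K_\ell$ be the set of nodes that are tested with length $\ell$. For a fixed $\ell$, the
strings $uw$ with $u\in K_\ell$ and $w\in U(u,\ell)$ are pairwise distinct, because deleting the
last $\ell$ letters of $uw$ recovers $u$. They are all nodes of $F$ with a marked depth. Hence
$\sum_{u\in K_\ell}|U(u,\ell)|\le N/x$. The sets $V(\ell)$ with $K_\ell\ne\emptyset$ are disjoint
and consist of nodes of $D$ with a marked depth, so their sizes add up to at most $M/x$. Summing
over these $\ell$ and applying the Cauchy--Schwarz inequality twice,
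\[
\sum_\ell\sqrt{|V(\ell)|}\sum_{u\in K_\ell}\sqrt{|U(u,\ell)|}
\;\le\;\sqrt{\frac Nx}\,\sum_\ell\sqrt{|V(\ell)|\,|K_\ell|}
\;\le\;\sqrt{\frac Nx\cdot\frac Mx\cdot m}.\qedhere
\]
\end{proof}

We now run a binary search for each $u$, moving every probe slightly so that it becomes aligned.
We maintain $\lo\le\ext(u)<\hi$ together with an extension of length $\lo$. Initially $\lo=0$ and
$\hi=\min(N,M)$. As long as the gap $g=\hi-\lo$ exceeds $t$, we perform the following step.
\begin{enumerate}
\item Let $x$ be the largest power of two with $2x^2\le g$. It exists because $g\ge2$, and it
satisfies $g<8x^2$.
\item Let $b=\lo+\lceil g/4\rceil$. Use Lemma~\ref{lem:cover} with $a=|u|+b$ and positive signs to
find $0\le d<x^2$ such that the test $(u,b+d)$ is $x$-aligned.
\item Perform this test. Set $\lo=b+d$ if it succeeds, and $\hi=b+d$ otherwise.
\end{enumerate}
When the search stops, $\lo\ge\hi-t>\ext(u)-t$, as required.

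The tested length $\ell=b+d$ satisfies $\ell-\lo\ge g/4$ and
$\hi-\ell\ge g-\lceil g/4\rceil-(x^2-1)>g/4$. So no test is repeated, and every step shrinks the
gap to at most $3g/4$. A search therefore has $O(\log n)$ steps, and all terms other than the
weights add up to $O(k\log^2n)$. A particular $x$ is used only while $2x^2\le g<8x^2$. Since
$(3/4)^5<1/4$, this happens at most five times in each search. By Lemma~\ref{lem:weight}, the tests
made with this $x$ have total weight at most $\sqrt{5kNM}/x$. Only powers of two with $8x^2>t$ are
used, so the weights form a geometric series with sum $O(\sqrt{kNM/t})$. This establishes
Theorem~\ref{thm:ext}.

\section{Longest Common and Repeated Substrings}\label{sec:exact}
Our main result is the following.

\begin{theorem}\label{thm:main}
For labeled trees with $n$ edges in total, \LCS\ and \LRS\ can be computed deterministically in
$O(n^{5/3}\log n)$ time and $O(n\log n)$ space.
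\end{theorem}

We split the trees recursively and assign each path to the place where it is first cut. Paths
assigned to small parts are few enough to be listed. For the others we use
Theorem~\ref{thm:ext}. Answers of length at most one are found by sorting the letters, so we only
consider paths with at least two edges.

\paragraph{Pieces.}
A tree with $s\ge2$ edges can be divided into two edge-disjoint subtrees that share one node and
have at most $2s/3$ edges each. Indeed, every branch at a centroid has at most
$\lfloor(s+1)/2\rfloor\le2s/3$ edges. If some branch has at least $s/3$ edges, we separate it from
the rest. Otherwise we collect branches until they have at least $s/3$ edges together.

We call the two subtrees \emph{halves} and their common node the \emph{center}. We divide the
halves recursively until single edges remain, which takes $O(n\log n)$ time. The trees that arise,
including the input trees, are called \emph{pieces}, and the size of a piece is its number of
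edges. The recursion has $O(\log n)$ levels, and the pieces on one level are edge-disjoint.

Two divisions reduce the size by a factor of more than two. Hence, for any $z>0$, an edge lies in
at most two pieces with size in $(z,2z]$, and there are at most $2n/z$ such pieces. Summing over
these ranges gives the following bounds for every $S\ge1$, where $s$ runs over the sizes of all
pieces:
\begin{equation}\label{eq:sums}
\sum s=O(n\log n),\qquad \sum_{s\le S}s^2=O(nS),\qquad
\sum_{s>S}1=O(n/S),\qquad \sum_{s>S}\sqrt s=O(n/\sqrt S).
\end{equation}

\paragraph{Crossings.}
A \emph{crossing} $\kappa$ is a piece with at least two edges together with an ordering
$(H_{\mathrm{in}},H_{\mathrm{out}})$ of its halves. Its size $s(\kappa)$ is the size of the piece.
Each piece gives at most two crossings, so \eqref{eq:sums} also holds for crossings. If $c$ is the
center, we define
\[
\In(\kappa)=\{\str(y\leadsto c)^R: y\in H_{\mathrm{in}}\},\qquad
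\Out(\kappa)=\{\str(c\leadsto z): z\in H_{\mathrm{out}}\}.
\]
Both sets are tries with at most $s(\kappa)$ nodes. The halves share only $c$, so for all
$\alpha\in\In(\kappa)$ and $\beta\in\Out(\kappa)$ the string $\alpha^R\beta$ is a substring of the
tree. An occurrence is obtained by joining the stored occurrences of $\alpha^R$ and $\beta$. We
build all these tries by sorting with Lemma~\ref{lem:compare}, and preprocess them for
Theorem~\ref{thm:ext}. This takes $O(n\log^2n)$ time and $O(n\log n)$ space.

A path \emph{uses $\kappa$ at offset $i$} if its first $i$ edges lie in $H_{\mathrm{in}}$, its
remaining edges lie in $H_{\mathrm{out}}$, and both parts are nonempty. Every path with at least
two edges uses exactly one crossing, at exactly one offset. The piece of that crossing is the
smallest piece containing the path.

\begin{lemma}\label{lem:small}
Consider all triples $(\kappa,\alpha,\beta)$ with $s(\kappa)\le S$, where $\alpha\in\In(\kappa)$
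and $\beta\in\Out(\kappa)$ are nonempty. They can be generated in the sorted order of the strings
$\alpha^R\beta$ in $O(nS\log n)$ time and $O(n\log n)$ space.
\end{lemma}
\begin{proof}
For fixed $\kappa$ and $\alpha$, scanning the array $\Out(\kappa)$ generates the strings
$\alpha^R\beta$ in sorted order. By \eqref{eq:sums} there are $O(n\log n)$ such sequences, with
$O(nS)$ elements altogether. We merge them using a heap that holds the current element of each
sequence.
\end{proof}

Next consider an ordered pair of crossings $(\kappa,\kappa')$. A string $ABC$ that reaches the
center of $\kappa$ after $A$ and the center of $\kappa'$ after $AB$ must satisfy
\begin{equation}\label{eq:abc}
A^R\in\In(\kappa),\qquad BC\in\Out(\kappa),\qquad
B^RA^R\in\In(\kappa'),\qquad C\in\Out(\kappa').
\end{equation}
Conversely, \eqref{eq:abc} gives two such occurrences of $ABC$. We call a possibly empty string
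$B$ a \emph{bridge} of $(\kappa,\kappa')$ if $B\in\Out(\kappa)$ and $B^R\in\In(\kappa')$. The
middle part $B$ in \eqref{eq:abc} is always a bridge. Once it is fixed, the conditions on $A$ and
the conditions on $C$ are independent.

\begin{lemma}\label{lem:pair}
Let $\kappa$ and $\kappa'$ be crossings of sizes $s$ and $s'$, let $q=\min(s,s')$, and let $t\ge1$
be an integer. In $O(\sqrt{qss'/t}+q\log^2n)$ time we can find all bridges $B$ of
$(\kappa,\kappa')$ and, for each, strings $A$ and $C$ that satisfy \eqref{eq:abc}. Each of $A$ and
$C$ is shorter than the longest possible choice by less than $t$.
\end{lemma}
\begin{proof}
Take each string of the smaller of $\Out(\kappa)$ and $\In(\kappa')$, and look for its reversal in
the other trie by binary search. This finds the bridges, of which there are at most $q$, in
$O(q\log n)$ time.

The admissible strings $C$ are the extensions of $B$ for $F=\Out(\kappa)$ and $D=\Out(\kappa')$.
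The admissible strings $A^R$ are the extensions of $B^R$ for $F=\In(\kappa')$ and $D=\In(\kappa)$.
Different bridges give different nodes in both cases, so we can apply Theorem~\ref{thm:ext} twice
with $k\le q$.
\end{proof}

\paragraph{Common substrings.}
Let $S=n^{2/3}$. A crossing is \emph{small} if its size is at most $S$, and \emph{large}
otherwise. We collect candidates in two ways and keep the longest.
\begin{enumerate}
\item Run Lemma~\ref{lem:small}. Equal strings are generated consecutively, so we can detect every
string that is generated both by a crossing of $T_1$ and by a crossing of $T_2$. These strings are
candidates.
\item For every large crossing $\kappa$ of either tree and every crossing $\kappa'$ of the other
tree, apply Lemma~\ref{lem:pair} with $t=1$ to $(\kappa,\kappa')$ and to $(\kappa',\kappa)$. All
resulting strings $ABC$ are candidates.
\end{enumerate}
Every candidate is a common substring. Now let $X$ be a longest common substring, with $|X|\ge2$,
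and fix an occurrence in each tree. If both occurrences use small crossings, step~1 finds $X$.
Otherwise, name the crossings $\kappa$ and $\kappa'$ so that their offsets satisfy $i\le j$. Write
$X=ABC$ with $|A|=i$ and $|AB|=j$. Then \eqref{eq:abc} holds, the pair $(\kappa,\kappa')$ is
processed in step~2, and the candidate for the bridge $B$ is at least as long as $X$.

Step~1 takes $O(nS\log n)$ time. In step~2, a large crossing of size $s$ and a crossing of size
$s'$ cost $O(s'\sqrt s+s'\log^2n)$, because $q\le s'$. By \eqref{eq:sums}, the total for step~2 is
\[
O(n\log n)\cdot\sum_{s>S}\bigl(\sqrt s+\log^2n\bigr)
=O\Bigl(\frac{n^2\log n}{\sqrt S}+\frac{n^2\log^3n}{S}\Bigr).
\]
For $S=n^{2/3}$ both steps take $O(n^{5/3}\log n)$ time. The pairs are processed one at a time, so
the space is $O(n\log n)$.

\paragraph{Repeated substrings.}
For \LRS\ all crossings come from the same tree, and we must ensure that the two occurrences
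differ. We use the fact that a path determines its crossing and its offset.
\begin{enumerate}
\item In step~1, a string is a candidate if it is generated by two different triples. These
triples differ in $\kappa$ or in $|\alpha|$, so they give different paths.
\item In step~2, $\kappa'$ ranges over all crossings, including $\kappa$. We keep $ABC$ only if $A$
and $C$ are nonempty and, when $\kappa=\kappa'$, also $B$ is nonempty. The two occurrences then use
different crossings or different offsets.
\item For every crossing $\kappa$, we note while sorting which strings of $\In(\kappa)$ and
$\Out(\kappa)$ come from two different nodes of the corresponding half. We join a longest such
string of $\In(\kappa)$, if there is one, with a longest string of $\Out(\kappa)$, and do the same
with the roles exchanged. Each resulting string has two occurrences with different endpoints and
is a candidate.
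\end{enumerate}
Consider two different occurrences of a longest repeated substring $X$, with $|X|\ge2$. Suppose
that they differ in their crossing or their offset. Then the argument for \LCS\ applies, and the
candidate is not discarded in step~2: we have $1\le i\le j<|X|$, and $i<j$ if the crossings
coincide. Otherwise they use the same crossing at the same offset. Then they differ in their first
or their last node, and step~3 gives a candidate at least as long as $X$. Step~3 takes
$O(n\log n)$ additional time. Both parts of Theorem~\ref{thm:main} are now proved.

\subsection{Lower Bound}
The \emph{combinatorial $k$-clique hypothesis} states that for no $k\ge3$ and $\varepsilon>0$ can a
combinatorial algorithm detect a $k$-clique in an $N$-vertex graph in $O(N^{k-\varepsilon})$ time;
see~\cite{ABV}. As usual, ``combinatorial'' is an informal term for algorithms that avoid fast
matrix multiplication. The reduction itself does not depend on this notion.

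\begin{theorem}\label{thm:lower}
Given a simple graph $G$ with $N\ge2$ vertices, we can construct in $O(N^3\log N)$ time an integer
$K$ and two labeled trees with $O(N^3\log N)$ edges, such that $G$ has a $5$-clique if and only if
the trees have a common substring of length at least $3K$. The trees use eight letters, and each
edge has the same letter in both directions.
\end{theorem}
\begin{proof}
Let $K=2\lceil\log_2N\rceil$. Fix injective encodings $A(y,z)$ of ordered pairs of vertices, and
$B(v)$ and $C(w)$ of vertices, by strings of length $K$. They use three disjoint binary alphabets,
whose letters we call $A$-letters, $B$-letters and $C$-letters.

The tree $T_1$ has a \emph{hub} for every vertex $p$. For every ordered pair $(y,z)$ such that
$\{p,y,z\}$ is a triangle, we attach a new path that spells $A(y,z)$ when read towards the hub.
For every neighbor $v$ of $p$, we attach a new path that spells $B(v)$ when read away from the
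hub. At its far end we attach, for every triangle $\{p,v,w\}$, a new path that continues with
$C(w)$.

The tree $T_2$ has a hub for every ordered pair $(y,z)$ of adjacent vertices. For every triangle
$\{y,z,v\}$, we attach a new path that spells $A(y,z)B(v)$ when read towards the hub. For every
triangle $\{y,z,w\}$, we attach a new path that spells $C(w)$ when read away from the hub.

In each tree we join all hubs to one extra node, using the letter $\#$ in $T_1$ and the letter
$\$$ in $T_2$. Both trees consist of $O(N^3)$ paths of length $O(K)$.

If $\{p,y,z,v,w\}$ is a clique, then $A(y,z)B(v)C(w)$ occurs in both trees. Conversely, let $X$ be
a common substring with $|X|\ge3K$. It contains neither $\#$ nor $\$$, so each occurrence stays
among the paths attached to one hub. Such a path in $T_1$ has length at most $2K$ if it has no
$C$-letter, and such a path in $T_2$ has length at most $2K$ if it has no $A$-letter. Thus $X$
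contains both an $A$-letter and a $C$-letter, and by reversing it if necessary we may assume that
an $A$-letter comes before a $C$-letter.

In either tree, an occurrence of $X$ is then contained in a path that spells a string of the form
$A(y,z)B(v)C(w)$. Since $|X|\ge3K$, it is that whole path. The encodings are injective, so $y,z,v,w$
are the same in both trees. From $T_1$ we get a vertex $p$ such that $\{p,y,z\}$ and $\{p,v,w\}$
are triangles. From $T_2$ we get that $\{y,z,v\}$ and $\{y,z,w\}$ are triangles. These four
triangles contain all ten pairs among $p,y,z,v,w$, which therefore form a $5$-clique.
\end{proof}

An $O(n^\gamma)$-time algorithm for \LCS, with $\gamma\ge1$, thus detects $5$-cliques in
$\tilde O(N^{3\gamma})$ time. A combinatorial algorithm with $\gamma<5/3$ would refute the
hypothesis. An algorithm of any kind with $\gamma<4/3$ would detect $5$-cliques in
$O(N^{4-\varepsilon})$ time, which the algorithms based on matrix multiplication~\cite{EG} do not
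achieve even if its exponent is $2$.

\section{The Time-Accuracy Trade-Off}
If an additive error is allowed, difference covers speed up both steps of the algorithm.

\begin{theorem}\label{thm:approx}
Let $T_1$ and $T_2$ be labeled trees with $n$ edges in total whose longest common substring has
length $L$. For any integer $1\le t\le n$, a common substring of length greater than $L-t$ can be
found deterministically in $\tilde O(n^{5/3}/t^{2/3})$ time.
\end{theorem}

For $t<8$ we use Theorem~\ref{thm:main}. Otherwise, let $x=\lfloor\sqrt{t/8}\rfloor$, so that
$8x^2\le t$ and $x^2=\Theta(t)$.

\paragraph{The algorithm.}
We mark edges by Lemma~\ref{lem:trim} with parameter $x$, and build the crossings and their tries
as in Section~\ref{sec:exact}. Let $\mu=(n^2/x)^{1/3}$. A crossing is \emph{heavy} if its piece
contains more than $\mu$ marked edges, and \emph{light} otherwise. We return the longest among the
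empty string and the following candidates.
\begin{enumerate}
\item List all paths that use a light crossing and whose first and last edges are marked, and sort
their labels. Every label that is listed for both trees is a candidate.
\item For every heavy crossing $\kappa$ and every crossing $\kappa'$ of the other tree, apply
Lemma~\ref{lem:pair} to $(\kappa,\kappa')$ and to $(\kappa',\kappa)$, with $x^2$ in the role of
$t$. All resulting strings are candidates.
\end{enumerate}

\paragraph{Accuracy.}
If $L<6x^2$, the empty string is a valid answer. Otherwise, apply Lemma~\ref{lem:trim} to two
occurrences of a longest common substring, and keep only positions $i$ through $j$. We obtain a
common substring $X$ of length at least $L-6x^2+2\ge2$, with two occurrences that begin and end
with marked edges. If both use light crossings, step~1 finds $X$. Otherwise, as in
Section~\ref{sec:exact}, step~2 processes the bridge between the two offsets and loses less than
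$x^2$ on each side. In both cases we obtain a length greater than $L-8x^2\ge L-t$.

\paragraph{Running time.}
A path listed in step~1 is determined by its crossing and its first and last edges. A light
crossing with $m$ marked edges thus contributes at most $m^2\le\mu m$ paths. Each level of the
recursion contains $O(n/x)$ marked edges, so step~1 takes $\tilde O(\mu n/x)$ time.

Each level has $O(n/(x\mu))$ heavy crossings, of total size $O(n)$. By the Cauchy--Schwarz
inequality, the square roots of their sizes add up to $O(n/\sqrt{x\mu})$. A heavy crossing of size
$s$ and a crossing of size $s'$ cost $O(s'\sqrt s/x+s'\log^2n)$, and the sizes $s'$ add up to
$O(n\log n)$. Including the preprocessing, the total time is therefore
\[
\tilde O\Bigl(n+\frac{\mu n}{x}+\frac{n^2}{x\sqrt{x\mu}}+\frac{n^2}{x\mu}\Bigr)
=\tilde O\Bigl(n+\frac{n^{5/3}}{x^{4/3}}+\frac{n^{4/3}}{x^{2/3}}\Bigr).
\]
Since $x^2\le n$, the middle term on the right dominates. As $x^2=\Theta(t)$, this proves
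Theorem~\ref{thm:approx}.

\medskip
\noindent The theorem also gives a relative approximation. Let $L\ge1$ and $0<\varepsilon\le1$.
Start with $t=n$ and halve $t$ until $t=1$ or the length $\ell$ found satisfies
$t\le\varepsilon\ell$. At that point $L\le(1+\varepsilon)\ell$. The process stops at the latest
when $t\le\varepsilon L/2$, so it takes $\tilde O\bigl(n\,(n/(\varepsilon L))^{2/3}\bigr)$ time.

\begin{thebibliography}{99}
\bibitem{ABV} A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
If the current clique algorithms are optimal, so is Valiant's parser. In \emph{Proc. FOCS}, 2015.

\bibitem{Akutsu} T.~Akutsu.
A linear time pattern matching algorithm between a string and a tree. In \emph{Proc. CPM}, 1993.

\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick.
Finding and counting given length cycles. \emph{Algorithmica}, 17, 1997.

\bibitem{BF1} M.~A. Bender and M.~Farach-Colton.
The LCA problem revisited. In \emph{Proc. LATIN}, 2000.

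\bibitem{BF2} M.~A. Bender and M.~Farach-Colton.
The level ancestor problem simplified. \emph{Theoret. Comput. Sci.}, 321, 2004.

\bibitem{BY} J.~L. Bentley and A.~C. Yao.
An almost optimal algorithm for unbounded searching. \emph{Inform. Process. Lett.}, 5, 1976.

\bibitem{BGGLW} P.~Bille, P.~Gawrychowski, I.~L. G{\o}rtz, G.~M. Landau, and O.~Weimann.
Longest common extensions in trees. In \emph{Proc. CPM}, 2015. arXiv:1412.1254.

\bibitem{Breslauer} D.~Breslauer.
The suffix tree of a tree and minimizing sequential transducers.
\emph{Theoret. Comput. Sci.}, 191, 1998.

\bibitem{BK} S.~Burkhardt and J.~K{\"a}rkk{\"a}inen.
Fast lightweight suffix array construction and checking. In \emph{Proc. CPM}, 2003.

\bibitem{EG} F.~Eisenbrand and F.~Grandoni.
On the complexity of fixed parameter clique and dominating set.
\emph{Theoret. Comput. Sci.}, 326, 2004.

\bibitem{EGMT} M.~Equi, R.~Grossi, V.~M{\"a}kinen, and A.~I. Tomescu.
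On the complexity of string matching for graphs. In \emph{Proc. ICALP}, 2019.

\bibitem{GKRW} P.~Gawrychowski, T.~Kociumaka, W.~Rytter, and T.~Wale{\'n}.
Tight bound for the number of distinct palindromes in a tree.
\emph{Electron. J. Combin.}, 30, 2023.

\bibitem{KMR} R.~M. Karp, R.~E. Miller, and A.~L. Rosenberg.
Rapid identification of repeated patterns in strings, trees and arrays. In \emph{Proc. STOC}, 1972.

\bibitem{KPRRW} T.~Kociumaka, J.~Pachocki, J.~Radoszewski, W.~Rytter, and T.~Wale{\'n}.
Efficient counting of square substrings in a tree. \emph{Theoret. Comput. Sci.}, 544, 2014.

\bibitem{Kosaraju} S.~R. Kosaraju.
Efficient tree pattern matching. In \emph{Proc. FOCS}, 1989.

\bibitem{RTP} N.~Rizzo, A.~I. Tomescu, and A.~Policriti.
Solving string problems on graphs using the labeled direct product.
\emph{Algorithmica}, 84, 2022. arXiv:2109.05290.

\bibitem{SS} R.~Schroeppel and A.~Shamir.
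A $T=O(2^{n/2})$, $S=O(2^{n/4})$ algorithm for certain NP-complete problems.
\emph{SIAM J. Comput.}, 10, 1981.

\bibitem{Shibuya} T.~Shibuya.
Constructing the suffix tree of a tree with a large alphabet. In \emph{Proc. ISAAC}, 1999.

\bibitem{SIBT} K.~Shimohira, S.~Inenaga, H.~Bannai, and M.~Takeda.
Computing longest common substring/subsequence of non-linear texts.
In \emph{Proc. Prague Stringology Conference}, 2011.

\bibitem{Weiner} P.~Weiner.
Linear pattern matching algorithms. In \emph{Proc. SWAT (FOCS)}, 1973.
\end{thebibliography}
\end{document}
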